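# Resonance conditions for vortex nucleation in a suddenly stirred Bose-Einstein condensate

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive conditions that the angular velocity $\Omega$ must satisfy if a suddenly applied rotating deformation of strength $\varepsilon$ is to nucleate a vortex. We use the full time-dependent Gross-Pitaevskii equation in three dimensions, with no ansatz for the cloud or the vortex line. For a bounded multipole stirrer, any repulsive coupling and any rational aspect ratio, we prove that the nucleation time grows faster than every power of $1/\varepsilon$ unless $\Omega$ belongs to a countable set of Bogoliubov resonances. This remains true where the energy barrier against nucleation has disappeared. For a quadrupolar harmonic trap of any aspect ratio we also treat finite deformations in the Thomas-Fermi regime. There we bound the shift of the critical angular velocity below $\omega_\perp/\sqrt2$ in terms of the deformation, the chemical potential and the stirring time.

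## I. Introduction

A condensate stirred by a weak rotating potential of multipolarity $\ell$ acquires vortices when the angular velocity is close to

$$\Omega=\omega_\ell/\ell ,\tag{1}$$

where $\omega_\ell$ is the frequency of the surface mode with the symmetry of the stirrer [1–4]. For a quadrupolar stirrer in the Thomas-Fermi (TF) limit this gives $\Omega=1/\sqrt2$. Throughout, $\hbar$, the atomic mass and the radial trap frequency $\omega_\perp$ equal one, and energies are per particle.

Krämer, Pitaevskii, Stringari and Zambelli [5] proposed an energetic theory of this threshold for a sudden switch-on. They described the gas by two variables, the deformation of a TF ellipsoid and the position of a straight vortex. Requiring the saddle point of the energy to lie no higher than the initial state, they found

$$\Omega_c-\frac1{\sqrt2}\approx\frac1{\sqrt2}\left[\frac{x^{1/2}}4-\frac{\varepsilon}{x^{1/4}}\right],\qquad x\propto\mu^{-7/2}\ln^{5/2}(1.342\mu),\tag{2}$$

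where $\varepsilon$ is the trap deformation and $\mu$ the chemical potential.

Admitting more general states does not refine this criterion, but removes its connection with $1/\sqrt2$. In the full Gross-Pitaevskii (GP) theory the vortex-free state ceases to be a local energy minimum at the Landau value $\min_\ell\omega_\ell/\ell$, which decreases as $\mu^{-1/3}$ [4,6]. Above that value the selection of the resonance (1) must be dynamical.

Sinha and Castin [7] found such a selection by computing numerically the growth of low-degree polynomial perturbations in linearized hydrodynamics. Simulations of the GP equation also find nucleation near the resonance [8,9]. To our knowledge, no corresponding restriction has been derived for the nonlinear equation with all its modes.

We obtain two such restrictions here. At fixed coupling, nucleation within a time $T$ requires

$$\operatorname{dist}(\Omega,\mathcal R_k)\le C_k\max\left\{\varepsilon^{1/2},\ (\varepsilon^{k-1}T)^{1/(2k-3)}\right\}\quad\text{for every }k\ge2 .\tag{3}$$

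The sets $\mathcal R_k$ generalize (1) to several quasiparticles, and they are countable when the aspect ratio is rational. The half-line $\Omega>\Omega_c$ allowed by (2) is thus replaced by a set whose measure tends to zero with $\varepsilon$, even if $T$ is an arbitrarily high power of $1/\varepsilon$. This is proved in Secs. II–IV. In Sec. V we prove a second restriction, which is uniform in the TF limit and bounds the left side of (2) from below.

Several ideas are borrowed. Bernier and Grébert [10] developed normal forms in the energy space and exploited the clustering of high frequencies. They treat small solutions in one and two dimensions, under nonresonance conditions among the modes. We need no condition of that kind, because we remove only the terms that change the angular momentum. That strategy is familiar from high-frequency averaging [11], although $\Omega$ is not large here. The time filter in Sec. III is of the kind used in quasi-adiabatic continuation [12]. Section V combines the scaling transformation of Ref. [13] with the modulated energy method [14].

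## II. Vortices and excitations in the axisymmetric trap

The wave function has unit norm and obeys

$$i\partial_t\psi=(H_0+g|\psi|^2+U)\psi,\qquad H_0=-\tfrac12\nabla^2+\tfrac12(r_\perp^2+\lambda^2z^2),\tag{4}$$

with $g>0$. The stirrer, switched on at $t=0$, is

$$U=\varepsilon f(r_\perp,z)\cos\ell(\varphi-\Omega t),\qquad \ell\ge1,\quad 0\le\Omega\le1 .$$

In Secs. II–IV we assume that $fe^{i\ell\varphi}$ and its gradient are bounded. The potential of Ref. [5], with $\ell=2$ and $f=r_\perp^2/2$, qualifies after a smooth cutoff at any fixed distance from the cloud.

We work in the energy space, where $\psi$, $\nabla\psi$ and $\mathbf r\psi$ are square integrable. Solutions exist for all times [15] and conserve the energy in the rotating frame,

$$E[\psi]+\int U|\psi|^2-\Omega L,\qquad E[\psi]=\langle\psi,H_0\psi\rangle+\frac g2\int|\psi|^4,\quad L=\langle\psi,L_z\psi\rangle .\tag{5}$$

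The letters $c$ and $C$ denote positive constants that may change from line to line.

### Vortex energy

Let $\mathbf v$ be the superfluid velocity. As in Ref. [5], the vortex energy is the kinetic energy left after optimizing over a single-valued phase $S$:

$$E_v[\psi]=\inf_S\ \frac12\int|\psi|^2\,|\mathbf v-\nabla S|^2 .\tag{6}$$

This quantity detects bent and multiple vortices. Suppose that, for a set of heights $z$ of total length $d$, the horizontal plane contains an annulus $r_-<|\mathbf r_\perp-\mathbf p(z)|<r_+$ with nonzero circulation on which $|\psi|^2\ge n_*$. The Cauchy-Schwarz inequality on each circle gives

$$E_v\ge\pi n_*d\,\ln(r_+/r_-).\tag{7}$$

We therefore say that nucleation occurs when $E_v$ reaches a prescribed value $E_*>0$, independent of $\varepsilon$. Phase singularities in the dilute halo that carry less energy are not counted.

### Excitations

Let $\eta>0$ be the minimizer of $E$, and put $H_1=H_0+g\eta^2-\mu$, so that $H_1\eta=0$. Every state near $\eta$ can be written as

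$$\psi=e^{i\beta}\left(\sqrt{1-\|u\|_2^2}\;\eta+u\right),\qquad\langle\eta,u\rangle=0 .\tag{8}$$

We call $X$ the space of finite-energy functions orthogonal to $\eta$. The angular momentum $L(u)=\langle u,L_zu\rangle$ is a bounded quadratic form on $X$. The excitation energy is

$$W=E[\psi]-E[\eta]=\langle u,H_1u\rangle+\frac g2\int(|\psi|^2-\eta^2)^2 .$$

Since $\eta$ is positive, it is the simple ground state of $H_1$, whose spectrum is discrete. The quadratic part of $W$,

$$\|u\|^2=\langle u,H_1u\rangle+2g\int\eta^2(\operatorname{Re}u)^2,$$

is therefore equivalent to the squared energy norm. We use it to make $X$ a real Hilbert space. The Sobolev inequality and the identity $E[\psi]=E[|\psi|]+\frac12\int|\psi|^2v^2$ give, for small $u$,

$$c\|u\|^2\le W\le C\|u\|^2,\qquad E_v\le W .\tag{9}$$

For $U=0$ the linearized equation is $i\partial_tu=H_1u+2gQ\eta^2\operatorname{Re}u$, where $Q$ projects off $\eta$. Its flow $T_t$ is an isometry of $X$ and commutes with the rotations $R_\alpha=e^{-i\alpha L_z}$. Its generator has a compact inverse. The complexification of $X$ thus has an orthonormal basis of Bogoliubov modes,

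$$T_te_j^{s}=e^{-is\omega_jt}e_j^{s},\qquad R_\alpha e_j^{s}=e^{-ism_j\alpha}e_j^{s},\qquad s=\pm1,\tag{10}$$

with $\omega_j>0$ and $\omega_j\to\infty$.

We define $\mathcal R_k$ as the closure of the set of numbers

$$\frac{s_1\omega_{j_1}+\dots+s_n\omega_{j_n}}{s_1m_{j_1}+\dots+s_nm_{j_n}},\quad\text{where}\quad\sum_i s_im_{j_i}=p\ell,\quad n,p\ge1,\quad n+p\le k .\tag{11}$$

These are the resonances between $n$ quasiparticles and $p$ quanta of the stirrer. In particular $\mathcal R_2=\{\omega_j/\ell:\ m_j=\ell\}$ contains the value (1). A set of ratios such as (11) could well be dense. Harmonic confinement prevents this.

**Lemma 1.** *If $\lambda$ is rational, every $\mathcal R_k$ is countable.*

*Proof.* We first show that $\operatorname{dist}(\omega_j+\mu,\operatorname{spec}H_0)\to0$. A mode $u=ae^{-i\omega t}+\bar be^{i\omega t}$ satisfies

$$\omega a=H_1a+gQ\eta^2(a+b),\qquad-\omega b=H_1b+gQ\eta^2(a+b).$$

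Take $\|a\|_2=1$ and let $\omega\to\infty$. Since $H_1\ge0$, the second equation gives $\|b\|_2=O(1/\omega)$. The first then gives

$$\|(H_0-\mu-\omega)a\|_2\le2g\|\eta^2a\|_2+O(1/\omega).\tag{12}$$

It suffices to prove that $\|\eta^2a\|_2\to0$.

The right side of (12) is bounded. Testing against eigenfunctions of $H_0$ shows that $a\to0$ weakly. We also get $\|e^{-it(H_0-\mu-\omega)}a-a\|_2\le Ct$. Averaging over $0<t<\tau$ yields

$$\|\eta^2a\|_2^2\le\frac2\tau\langle a,Ja\rangle+C\tau^2,\qquad J=\int_0^\tau e^{itH_0}\eta^4e^{-itH_0}\,dt .$$

For small $\tau$ the self-adjoint operator $J$ is compact. Indeed, $J^2$ is a double integral of $\eta^4e^{-i(t-t')H_0}\eta^4$ between unitary factors. For $|t-t'|>\tau'$ the oscillator propagator has a bounded kernel, so this part of the integral is Hilbert-Schmidt. The remainder has norm $O(\tau')$. Hence $\langle a,Ja\rangle\to0$, and letting $\tau\to0$ proves the claim.

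Now let $q$ be the denominator of $\lambda$, so that $\operatorname{spec}H_0\subset1+\lambda/2+\mathbb Z/q$. The sequence $\omega_j$ then converges modulo $1/q$. The classes of the numbers $\pm\omega_j$, with their limits, form a compact countable subset of the circle. Sums of $n$ elements of this set again form a compact countable set. The numerators in (11) therefore lie in a closed countable subset of $\mathbb R$, and there are only finitely many denominators. ∎

## III. Role of the rotating deformation

We now show that away from $\mathcal R_k$ the stirrer transfers angular momentum very slowly. Write $U=f\operatorname{Re}(\bar\kappa_te^{i\ell\varphi})$, where $\kappa_t=\kappa e^{i\ell\Omega t}$ and $\kappa=\varepsilon e^{i\theta}$. Let $\Phi_t(u,\kappa)$ be the GP evolution in the coordinate (8), and let $D$ denote differentiation in $u$. The map $\Phi_t$ has four properties.

- (a) It is real analytic near $(0,0)$, uniformly and continuously in $|t|\le1$. Moreover $\Phi_t(0,0)=0$ and $D\Phi_t(0,0)=T_t$.
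- (b) $\Phi_{t+s}(u,\kappa)=\Phi_t(\Phi_s(u,\kappa),\kappa_s)$.
- (c) $D\Phi_t$ preserves the symplectic form $\sigma(v,v')=\operatorname{Im}\langle v,v'\rangle$.
- (d) It is covariant: $\Phi_t(R_\alpha u,e^{i\ell\alpha}\kappa)=R_\alpha\Phi_t(u,\kappa)$.

Properties (b) and (d) follow from uniqueness. Property (c) holds because (4) is Hamiltonian and because, on the unit sphere, neither $\beta$ nor the real coefficient of $\eta$ in (8) contributes to $\sigma$.

For (a) we use the short-time Strichartz estimates for $H_0$ [15]. They bound a solution in $C_tL^2\cap L_t^{8/3}L^4$ by its data in $L^2$ and its source in $L^1_tL^2+L_t^{8/5}L^{4/3}$. Apply them to $\mathcal D\psi$, with $\mathcal D=1,\nabla,\mathbf r$. The stirrer is a bounded operator on the energy space. On an interval of length $\tau$ the cubic term obeys

$$\big\||\psi|^2\mathcal D\psi\big\|_{L^{8/5}L^{4/3}}\le\tau^{1/4}\|\psi\|^2_{L^\infty L^4}\|\mathcal D\psi\|_{L^{8/3}L^4}.$$

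For small $\tau$ the Duhamel map is thus a contraction, and it is polynomial in $\psi,\bar\psi,\kappa,\bar\kappa$. Its fixed point is analytic in the data. Finitely many steps cover $|t|\le1$. We work with $\Phi_t$ because, unlike the GP vector field, it loses no derivatives.

Fix $k\ge2$ and a number $\gamma$ with $0<\gamma\le\min\{1,\operatorname{dist}(\Omega,\mathcal R_k)\}$. In this section we measure $u$ in units of $\gamma$ and $\kappa$ in units of $\gamma^2$. By (a), we then have

$$\Phi_t(u,\kappa)=T_tu+O(\gamma),\qquad|t|\le1,\tag{13}$$

on a complex ball of fixed radius. All constants and radii below are independent of $\gamma$ and $\Omega$.

**Lemma 2.** *There is a change of variable $u=G(w,\kappa)$ near the origin, with $\|u-w\|\le C|\kappa|$, such that the new flow satisfies (a)–(d) and (13), and its Taylor terms of total degree less than $k$ in $(w,\kappa,\bar\kappa)$ are independent of $\theta$.*

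*Proof.* Suppose that the terms of degree less than $j$ are already independent of $\theta$, where $1\le j<k$. Write $T_tY_t$ for the term of degree $j$ minus its average over $\theta$. Define an isometric action on polynomial vector fields by

$$(\Pi_sY)(u,\kappa)=T_{-s}Y(T_su,\kappa_s).$$

In the expansions of (b) and (c), the contributions built from lower-degree terms do not depend on $\theta$. Subtracting averages therefore gives

$$Y_{t+s}=Y_s+\Pi_sY_t,\qquad\sigma(DY_tv,v')+\sigma(v,DY_tv')=0 .\tag{14}$$

Each $Y_t$ is covariant and vanishes at $\kappa=0$. By (13) and (14), $\|Y_t\|\le C\gamma(1+|t|)$ for all $t$.

The field $Y_t$ is a sum of terms $\kappa^a\bar\kappa^bY_{ab}(u,\dots,u)$ with $p=a-b\ne0$. Here $Y_{ab}$ is a bounded multilinear map with $n-1=j-a-b$ arguments, so $n+|p|\le k$. Consider its matrix element with inputs $e_{j_1}^{s_1},\dots,e_{j_{n-1}}^{s_{n-1}}$ and output $e_{j_n}^{-s_n}$. By covariance, it vanishes unless $\sum_is_im_{j_i}=p\ell$. The action of $\Pi_s$ multiplies it by $e^{is\varpi}$, where

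$$\varpi=p\ell\Omega-\sum_{i=1}^ns_i\omega_{j_i}.$$

By the definition of $\mathcal R_k$, every nonzero matrix element has $|\varpi|\ge\gamma$.

Choose a real Schwartz function $\chi_0$ of unit integral whose Fourier transform is supported in $(-1,1)$, and put $\chi(s)=\gamma\chi_0(\gamma s)$. Then $\int\chi(s)\Pi_sY_t\,ds=0$, because this continuous polynomial has no nonzero matrix element. Define

$$Z=\int\chi(s)Y_s\,ds,\qquad\|Z\|\le C\gamma\int|\chi(s)|(1+|s|)\,ds\le C .$$

Equation (14) gives $Y_s+\Pi_sY_t=Y_t+\Pi_tY_s$. Integrating against $\chi(s)$, we obtain

$$Y_t=Z-\Pi_tZ .\tag{15}$$

Let $G_j(\cdot,\kappa)$ be the time-one flow of the polynomial field $-Z(\cdot,\kappa)$. On a smaller ball it is analytic and covariant, and it differs from the identity by $O(|\kappa|)$. It is symplectic by (14). The transformed flow

$$\tilde\Phi_t(w,\kappa)=G_j^{-1}\big(\Phi_t(G_j(w,\kappa),\kappa),\kappa_t\big)$$

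thus satisfies (a)–(d). Its terms of degree less than $j$ are unchanged. Its term of degree $j$ changes by $-T_t(Z-\Pi_tZ)=-T_tY_t$, which removes the dependence on $\theta$.

It remains to check (13). Replacing $\Phi_t$ by $T_t$ in the last display costs $O(\gamma)$. Next, $T_tG_j(w,\kappa)=G'(T_tw,\kappa_t)$, where $G'$ is the time-one flow of $-\Pi_{-t}Z$. By (15) this field differs from $-Z$ by $O(\gamma)$, so $G'=G_j+O(\gamma)$. This proves (13) for $\tilde\Phi_t$. Composing the $k-1$ steps gives $G$. ∎

For the flow $\tilde\Phi_t$ of Lemma 2, Cauchy's estimates and (13) give

$$\|\partial_\theta\tilde\Phi_t\|\le C\gamma|\kappa|(\|w\|+|\kappa|)^{k-1},\qquad|t|\le1 .\tag{16}$$

This bound controls the torque. Differentiating (d) at $\alpha=0$, for $w$ with finitely many angular harmonics, we find

$$-iL_z\tilde\Phi_t=D\tilde\Phi_t(-iL_zw)+\ell\,\partial_\theta\tilde\Phi_t .$$

Since $DL(w)v=2\sigma(-iL_zw,v)$, property (c) implies

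$$D\big(L\circ\tilde\Phi_t-L\big)v=2\ell\,\sigma(\partial_\theta\tilde\Phi_t,D\tilde\Phi_tv).$$

By continuity this identity holds for all small $w$. At $w=0$ we also have $L(\tilde\Phi_t)=\ell\sigma(\partial_\theta\tilde\Phi_t,\tilde\Phi_t)$. Integrating from $0$ to $w$ and using (16), we see that $L$ changes by at most $C\gamma|\kappa|(\|w\|+|\kappa|)^k$.

In the original units these results read

$$\|u-w\|\le C\frac\varepsilon\gamma,\qquad|L(w(t+s))-L(w(t))|\le C\gamma\varepsilon\left(\frac{\|w(t)\|+\varepsilon/\gamma}{\gamma}\right)^{k}\quad(0\le s\le1).\tag{17}$$

They hold as long as $\|u\|+\varepsilon/\gamma\le c\gamma$.

## IV. Angular velocities that allow nucleation

Conservation of (5) alone cannot confine the motion above the Landau velocity, since $W$ and $\Omega L$ may grow together. Equation (17) supplies the missing constraint.

**Theorem 1.** *Fix $g$, $\lambda$, $\ell$, $f$ and $k\ge2$. There are constants $c,C$ with the following property. Suppose that*

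$$0<\gamma\le\min\{1,\operatorname{dist}(\Omega,\mathcal R_k)\},\qquad\rho:=\|u(0)\|+\varepsilon/\gamma\le c\gamma .$$

*Then the solution of (4) satisfies*

$$\|u(t)\|\le C\rho,\qquad E_v(t)\le C\rho^2\qquad\text{for}\quad0\le t\le c\,\frac\gamma\varepsilon\left(\frac\gamma\rho\right)^{k-2}.\tag{18}$$

*Proof.* Let $K\ge2$, and suppose that $\|u\|\le K\rho$ up to a time $t$ in the stated range. If $cK$ is small, (17) applies. Summing it over unit intervals gives

$$|L(w(t))-L(w(0))|\le CK^k\rho^2(1+t)\frac\varepsilon\gamma\left(\frac\rho\gamma\right)^{k-2}\le2CcK^k\rho^2 .$$

The first bound in (17) gives $|L(u)-L(w)|\le CK\rho^2$. Since $\int U\eta^2=0$, we also have $|\int U|\psi|^2|\le C\varepsilon\|u\|\le CK\rho^2$. Conservation of (5), together with (9), now yields

$$\|u(t)\|^2\le C_1(K+cK^k)\rho^2,$$

with $C_1$ independent of $K$ and $c$. Choose $K\ge8C_1$, and then $c$ so small that also $cK^k\le K$. We get $\|u(t)\|\le K\rho/2$. By continuity, $\|u\|$ never reaches $K\rho$ in the stated range. The bound on $E_v$ follows from (9). ∎

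The initial perturbation $u(0)$ need have no symmetry. The conclusion therefore does not rest on a selection rule that noise could break.

For the sudden switch-on of Ref. [5] we have $u(0)=0$, and (18) becomes

$$E_v(t)\le C\frac{\varepsilon^2}{\gamma^2}\qquad\text{if}\quad\varepsilon\le c\gamma^2\quad\text{and}\quad t\le\frac c\gamma\left(\frac{\gamma^2}\varepsilon\right)^{k-1}.\tag{19}$$

After decreasing $c$, this bound is smaller than $E_*$. Nucleation by time $T$ must then violate one of the two conditions in (19), which proves (3).

For $k=2$, condition (3) says that $\Omega$ lies within $C\max\{\sqrt\varepsilon,\varepsilon T\}$ of some $\omega_j/\ell$ with $m_j=\ell$. This derives the selection rule behind (1) from the nonlinear equation, for every aspect ratio. Longer stirring can involve further resonances. For example, with $\ell=2$, two surface modes with $m_j=3$ give a point of $\mathcal R_5$. Its TF value, $1/\sqrt3$, is where Sinha and Castin found a very narrow instability [7].

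Lemma 1 shows that these further resonances never fill an interval.

**Corollary.** *Let $\lambda$ be rational, and let $t_{\rm nuc}(\varepsilon,\Omega)\le\infty$ be the nucleation time after a sudden switch-on.*

*(i) For every $\Omega$ outside the countable set $\bigcup_k\mathcal R_k$, and every $a>0$, we have $\varepsilon^at_{\rm nuc}\to\infty$ as $\varepsilon\to0$.*

*(ii) For every $a>0$, the measure of $\{\Omega\in[0,1]:t_{\rm nuc}\le\varepsilon^{-a}\}$ tends to zero as $\varepsilon\to0$.*

*Proof.* Take $k>a+1$. Since $\mathcal R_k$ is closed, (i) follows from (19) with fixed $\gamma$. By (3), the set in (ii) lies in a shrinking neighborhood of $\mathcal R_k$, which is closed and has measure zero. ∎

For arbitrarily weak deformation, Eq. (2) allows nucleation at every $\Omega$ above a value slightly larger than $1/\sqrt2$. The corollary shows that at almost all of these angular velocities the condensate follows neither that path nor any other path to a vortex, on any time scale polynomial in $1/\varepsilon$.

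## V. Stability of the deformed condensate in the Thomas-Fermi regime

The constants in Theorem 1 depend on $g$. We now derive a bound that is uniform in $g$ and holds at finite deformation. We use exactly the trap of Ref. [5], with $\ell=2$, $f=r_\perp^2/2$ and any $\lambda$, and write the total potential as $\frac12\mathbf r\cdot V(t)\mathbf r$.

Let $R_\perp=(15\lambda g/4\pi)^{1/5}$ and $\mu_0=R_\perp^2/2$ be the TF radius and chemical potential, and put $h=1/(2\mu_0)$. We assume

$$\psi(0)=\eta,\qquad\mu_0\ge1,\qquad\varepsilon\le\tfrac14,\qquad\gamma:=1/\sqrt2-\Omega\ge0 .\tag{20}$$

Up to the end of Theorem 2, constants depend only on $\lambda$.

### The scaling motion

Let the matrix $A(t)$ solve [13]

$$\ddot A+VA=\frac{A^{-T}}{\mathcal V},\qquad\mathcal V=\lambda\det A,\qquad A(0)=\operatorname{diag}(1,1,1/\lambda),\quad\dot A(0)=0 .\tag{21}$$

The matrix $B=\dot AA^{-1}$ is symmetric, because $A^T\dot A-\dot A^TA$ is conserved. Equation (21) has the Lagrangian $\frac12\operatorname{tr}(\dot A^T\dot A-A^TVA)-1/\mathcal V$, whose energy in the rotating frame is conserved.

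Denote by $a(1\pm\delta)$, with $\delta\ge0$, the transverse eigenvalues of $AA^T$. Put $\zeta=\lambda A_{33}$, so that $\mathcal V=a\zeta\sqrt{1-\delta^2}$. In the principal axes of the cloud, the conservation law is

$$\mathcal T+aF+\frac{\zeta^2}2+\frac1{\mathcal V}=\frac52,\qquad F=1-\Omega^2\delta^2+\varepsilon\delta\cos2\vartheta,\tag{22}$$

where $\vartheta$ is the angle between the axes of the cloud and those of the trap, and

$$\mathcal T=\frac a2\left[(1+\delta)B_{11}^2+(1-\delta)B_{22}^2\right]+a(B_{12}-\Omega\delta)^2+\frac{\zeta^2B_{33}^2}{2\lambda^2}.$$

Since $F\ge1/4$, Eq. (22) bounds $A$, $A^{-1}$ and $B$ for all times.

Apply the inequality of arithmetic and geometric means to the five numbers $aF/2$, $aF/2$, $\zeta^2/2$, $1/(2\mathcal V)$, $1/(2\mathcal V)$. This gives

$$\mathcal T\le\frac52\left[1-\left(\frac F{\sqrt{1-\delta^2}}\right)^{2/5}\right].\tag{23}$$

Hence $F\le\sqrt{1-\delta^2}\le1-\delta^2/2-\delta^4/8$, which implies

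$$\gamma\left(1/\sqrt2+\Omega\right)\delta+\delta^3/8\le\varepsilon .$$

We also have $F\ge\sqrt{1-\delta^2}-\varepsilon\delta$, so (23) gives $\mathcal T\le C\varepsilon\delta$. In operator norm it follows that

$$\|(\operatorname{tr}B)\mathbb 1-2B\|\le2\Omega\delta+C\sqrt{\varepsilon\delta}\le\Gamma,\qquad\Gamma:=\min\left\{\frac\varepsilon\gamma\left(1+C\sqrt\gamma\right),\ C\varepsilon^{1/3}\right\}.\tag{24}$$

### Energy relative to the scaling motion

Substitute $\psi=R_\perp(g\mathcal V)^{-1/2}e^{i\mathbf r\cdot B\mathbf r/2}\,\Psi(\mathbf y,t)$, with $\mathbf r=R_\perp A\mathbf y$. By (21), the GP equation becomes exactly

$$ih\mathcal V\,\partial_t\Psi=\left[-\frac{h^2}2\nabla\cdot M\nabla+\frac{y^2}2+|\Psi|^2\right]\Psi,\qquad M=\mathcal V(A^TA)^{-1}.\tag{25}$$

We have $\dot M=\mathcal VA^{-1}[(\operatorname{tr}B)\mathbb 1-2B]A^{-T}$. Thus (24) gives $-\Gamma M\le\dot M\le\Gamma M$.

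Put $\nu=|\Psi|^2$, $s=(1-y^2)/2$ and $s_\pm=\max(\pm s,0)$. Then $\int\nu=\int s_+=4\pi/15$. For a real symmetric matrix $N$, write $|\mathbf p|_N^2=\bar{\mathbf p}\cdot N\mathbf p$. Up to a constant, the energy associated with (25) is

$$\mathcal E=\frac{h^2}2\int|\nabla\Psi|_M^2+\mathcal U,\qquad\mathcal U=\frac12\int(\nu-s_+)^2+\int s_-\nu ,$$

and $\dot{\mathcal E}=\frac{h^2}2\int|\nabla\Psi|^2_{\dot M}$.

The surface of the cloud contributes a term of order $h^2\ln(1/h)$ to $\mathcal E$ [16]. This is as large as the energy of a vortex and must be subtracted. To do so, define

$$\tilde s=(s^2+h^{4/3})^{1/2},\qquad\mathbf b=\frac{\mathbf y}{2\tilde s},\qquad q_N=\nabla\cdot(N\mathbf b)-\mathbf b\cdot N\mathbf b ,$$

$$P_N=\frac{h^2}2\int|\nabla\Psi+\mathbf b\Psi|_N^2,\qquad I_N=\frac{h^2}2\int q_N(\nu-s_+).$$

Integration by parts gives $\int|\nabla\Psi|_N^2=\int|\nabla\Psi+\mathbf b\Psi|_N^2+\int q_N\nu$. The subtracted energy $\Delta=\mathcal E-\frac{h^2}2\int q_Ms_+$ therefore satisfies

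$$\Delta=P_M+\mathcal U+I_M,\qquad\dot\Delta=P_{\dot M}+I_{\dot M}.$$

The pointwise bound $|q_N|\le C\|N\|(1+y^2)/\tilde s^2$ implies $\|q_N\|_2\le C\|N\|/h$. Hence $|I_N|\le Ch\|N\|\sqrt{\mathcal U}$. Using $Ch\sqrt{\mathcal U}\le\mathcal U+C^2h^2/4$, we obtain

$$P_M\le\Delta+C_2h^2,\qquad\dot\Delta\le\Gamma\left(P_M+Ch\sqrt{\mathcal U}\right)\le\Gamma\left(\Delta+C_2h^2\right).\tag{26}$$

At $t=0$ the state minimizes $\mathcal E$, and hence $\Delta$, at fixed norm. We compare it with the normalized trial function $\Psi_*=c_hs_+/\sqrt{\tilde s}$. For $s>0$, direct calculation gives

$$\left|\frac{s^2}{\tilde s}-s\right|\le\frac{h^{4/3}}{\tilde s},\qquad|\nabla\Psi_*+\mathbf b\Psi_*|=\frac{c_h|\mathbf y|}{\sqrt{\tilde s}}\left(1-\frac{s}{2\tilde s}-\frac{s^2}{2\tilde s^2}\right)\le\frac{c_hh^{4/3}}{\tilde s^{5/2}} .$$

The first inequality shows that $c_h^2=1+O(h^{4/3}|\ln h|)$ and $\mathcal U[\Psi_*]\le Ch^2$. The second gives $P_M[\Psi_*]\le Ch^2$. Thus $\Delta(0)\le Ch^2$, and (26) yields $P_M(t)\le Ch^2e^{\Gamma t}$.

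Finally, choose $S=\mathbf r\cdot B\mathbf r/2$ in (6). Since $\mathbf b$ is real, $P_M\ge\frac{h^2}2\int\nu\,|\nabla\arg\Psi|_M^2$, and so $E_v\le15P_M/(4\pi h\mathcal V)$. We have proved the following result.

**Theorem 2.** *Under the assumptions (20), with $\Gamma$ given by (24),*

$$E_v(t)\le\frac C{\mu_0}\,e^{\Gamma t}\qquad\text{for all }t\ge0 .\tag{27}$$

By (7), a vortex line crossing the bulk, with a core of the order of the healing length, carries an energy at least of order $\mu_0^{-1}\ln\mu_0$. We therefore take $E_*=c_*\mu_0^{-1}\ln\mu_0$, with any fixed $c_*>0$. Nucleation within a time $T$ then requires

$$\Gamma T\ge\Lambda,\qquad\Lambda=\ln\ln\mu_0-\ln(C/c_*).$$

When $\Lambda>0$, every angular velocity below the quadrupole resonance that nucleates a vortex must satisfy

$$\frac1{\sqrt2}-\Omega\ \le\ \left(1+C\sqrt\gamma\right)\frac{\varepsilon T}\Lambda .\tag{28}$$

For the formation of a vortex lattice, with $E_v$ of order $\mu_0$, the same inequality holds with $\Lambda=2\ln\mu_0-O(1)$.

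Equation (28) is the dynamical counterpart of (2). It recovers the reference value $1/\sqrt2$, and it shows that the downward shift is at most linear in $\varepsilon$, without restricting the shape of the cloud or of the vortex.

The dependence on the chemical potential is different. At fixed $\varepsilon$, Eq. (2) opens a wider range of angular velocities as $\mu$ increases. At fixed $\varepsilon$ and $T$, the range permitted by (28) shrinks. Since $\Gamma\le C\varepsilon^{1/3}$, no $\Omega\le1/\sqrt2$ nucleates a vortex once $\Lambda>C\varepsilon^{1/3}T$. A dependence of the subresonant threshold on the waiting time was noticed in the simulations of Ref. [8], which used a gradual ramp.

## VI. Concluding remarks

In the conservative GP theory, the opening of an energetically allowed path does not fix the angular velocities at which a weak deformation nucleates vortices. On polynomial time scales these are confined near the resonances (11), which form a countable set for rational aspect ratios. In the TF regime, the lower threshold for a quadrupolar stirrer obeys (28).

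Both results are necessary conditions. We have not proved that a vortex enters at any particular resonance, and we have not evaluated the constants needed for a numerical comparison with experiment. Theorem 1 holds for every $\lambda$, but for irrational $\lambda$ we have no bound on the size of $\mathcal R_k$ when $k\ge3$. Neither theorem covers dissipation by a rotating thermal cloud, which can supply angular momentum directly.
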